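\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Simultaneous Triangularization of Almost Commuting Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how close two almost commuting $n\times n$ contractions must be to a
simultaneously triangularizable pair. First, we prove a stability theorem for
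commutators of rank one: if the second singular value of $AB-BA$ is $\delta$,
then $(A,B)$ lies within $C_n\delta^{1/(80\sqrt n)}$ of a pair whose commutator
has rank at most one. Combining this with a theorem of Laffey and Guralnick and
an explicit example, we show that the optimal H\"older exponent for
simultaneous triangularization has exact order $n^{-1/2}$. As an application,
we obtain an approximate joint Schur form for arbitrary, not necessarily
normal, almost commuting matrices.
\end{abstract}

\section{Introduction}

The question whether almost commuting matrices are near commuting matrices was
raised by Rosenthal in \cite{R}. When the size $n$ is fixed, compactness gives
a positive answer but no estimate \cite{LT}. Estimates are known under
self-adjointness assumptions. Pearcy and Shields \cite{PS} obtained a bound of
order $\sqrt{n\delta}$, where $\delta$ is the norm of the commutator, if one of
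the matrices is self-adjoint. If both are self-adjoint, Lin \cite{Lin} removed
the dependence on $n$, and Kachkovskiy and Safarov \cite{KS} found the sharp
rate $\sqrt\delta$. For unitaries \cite{V} and for general contractions
\cite{C}, no operator norm estimate independent of $n$ exists. Recent work on
other forms of the question includes \cite{BK, I, LS}.

Much less is known for general matrices, even in fixed dimension. The basic
structural fact about commuting matrices is that they can be put in triangular
form simultaneously, and one would like a quantitative version of this fact.
Bernstein \cite{B} showed that almost commuting contractions have an
approximate common eigenvector, with an error of order $\delta^{1/n}$.
Repeating his argument on successive quotients triangularizes the pair, but the
exponents multiply and leave an error of order $\delta^{1/n!}$. General
effective \L ojasiewicz inequalities, such as \cite{JKS}, give exponents that
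are exponentially small in $n^2$. We know of no bound in the literature in which
the exponent decays only polynomially in $n$.

In this paper we determine the order of the best exponent. An example (see
Example \ref{ex}) shows that it is less than $\sqrt{2/n}$. In the other
direction we only need the commutator to be close to a matrix of rank one. Write
$s_2(C)$ for the second largest singular value of $C$, so that
$s_2(C)\le\|C\|$. We prove the following.\medskip

\textbf{Theorem \ref{rankone} } For every $n\ge2$ there is a constant $C_n$
with the following property. For all contractions
$A,B\in\mathcal M_n(\mathbb C)$ there are $A',B'\in\mathcal M_n(\mathbb C)$
such that $\rank[A',B']\le1$ and
\[
\max\{\|A-A'\|,\|B-B'\|\}\le C_n\,s_2([A,B])^{1/(80\sqrt n)}.
\]

Let $\theta_n$ be the optimal H\"older exponent for the distance from a pair of
$n\times n$ contractions to the simultaneously triangularizable pairs, in terms
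of the norm of the commutator (Definition \ref{exponent}).\medskip

\textbf{Theorem \ref{main} } For every $n\ge2$,
\[
\frac1{80\sqrt n}\le\theta_n<\sqrt{\frac2n}.
\]

\textbf{Corollary \ref{schur} } For every $n\ge2$ there is a constant $C_n'$
such that, for all contractions $A,B\in\mathcal M_n(\mathbb C)$, there is a
unitary $W$ for which the strictly lower triangular parts of $W^*AW$ and
$W^*BW$ have norm at most $C_n'\|[A,B]\|^{1/(80\sqrt n)}$.\medskip

The proof cuts the variety of pairs whose commutator has only one nonzero row
by a generic affine subspace through $(A,B)$. The structure of this variety is
due to Gan and Ginzburg \cite{GG}. At each point of intersection, a symplectic
duality shows that the $n$ joint eigenvalues can be moved independently at a
controlled speed. They can then be separated by polynomials in two variables of
degree less than $\sqrt{2n}$ with controlled coefficients, and this is where
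the square root comes from. A count of solutions by B\'ezout's theorem finishes
the argument.

Some of the ingredients have well-known precedents. Testing a \L ojasiewicz
inequality along arcs is classical \cite{LJT}. The formula for the symplectic
form in Lemma \ref{symp} is the analogue of the one for Calogero--Moser spaces
\cite{KKS}. For a single matrix, the fact that a generic perturbation has well
conditioned eigenvectors is the subject of \cite{BKMS}.

The paper is organized in the following way. Section 2 fixes notation, recalls
two theorems on commutators of rank one, and ends with the example. Section 3
collects the facts about Puiseux series that we use. In Section 4 we estimate
the derivative of the commutator map at generic points. In Section 5 we prove
the H\"older estimate, first over the field of Puiseux series and then over
$\mathbb C$.

\section{Definitions and Preliminaries}

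\subsection{The optimal exponent}

Throughout, $n\ge2$, $[A,B]=AB-BA$, and $\|\cdot\|$ is the operator norm. The
distance between two pairs of complex matrices is the larger of the distances
between their components. Let $\mathcal T_n$ be the set of pairs in
$\mathcal M_n(\mathbb C)^2$ which are upper triangular in a common basis.

\begin{definition}\label{exponent}
We denote by $\theta_n$ the supremum of all $\theta\ge0$ for which there is a
constant $C$ such that
\[
\dist((A,B),\mathcal T_n)\le C\,\|[A,B]\|^\theta
\]
for all contractions $A,B\in\mathcal M_n(\mathbb C)$.
\end{definition}

Let $s$ be the least integer with $(s+1)(s+2)/2\ge n$. Thus there are at least
$n$ monomials of degree at most $s$ in two variables, and $s<\sqrt{2n}$. We put
\[
d=n^2+n,\qquad M=n^2-n,\qquad N=20s+15.
\]
Note that $d+M=2n^2$ and $2N\le80\sqrt n$.

\subsection{Commutators of rank at most one}

\begin{theorem}\label{laffey}
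(Laffey \cite{La}, Guralnick \cite{G}) If $A,B\in\mathcal M_n(\mathbb C)$ and
$\rank[A,B]\le1$, then $(A,B)\in\mathcal T_n$.
\end{theorem}

\begin{theorem}\label{gg}
(Gan and Ginzburg \cite{GG}) The scheme of quadruples $(A,B,v,j)$, where
$A,B\in\mathcal M_n(\mathbb C)$, $v$ is a column, $j$ is a row and $[A,B]=vj$,
is a reduced complete intersection of dimension $n^2+2n$. The quadruples in
which $A$ has $n$ distinct eigenvalues are dense in it.
\end{theorem}

Let $e_1,\dots,e_n$ be the standard basis. Write $c(A,B)=[A,B]$, and let
$F(A,B)$ consist of the last $n-1$ rows of $[A,B]$. So $F$ is a list of $M$
quadratic forms with integer coefficients in $2n^2$ variables. For a field
$K\supseteq\mathbb C$ let
\[
X(K)=\{z\in\mathcal M_n(K)^2:F(z)=0\},\qquad X=X(\mathbb C).
\]
A pair lies in $X(K)$ exactly when its commutator is $e_1j$ for some row $j$.
The derivative of $c$ at $z=(A,B)$ is
$dc_z(\alpha,\beta)=[\alpha,B]+[A,\beta]$, and $dF_z$ consists of its last
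$n-1$ rows.

\begin{lemma}\label{geometry}
The cone $X$ has pure dimension $d$. Outside a Zariski closed subset of
dimension less than $d$, the matrix $A$ has distinct eigenvalues and
$dF_{(A,B)}$ is surjective.
\end{lemma}

\begin{proof}
The group $GL_n$ acts transitively on $\mathbb C^n\setminus\{0\}$, with Zariski
local sections. Hence the open part $\{v\ne0\}$ of the scheme in Theorem
\ref{gg} is a locally trivial bundle over $\mathbb C^n\setminus\{0\}$. Its
fibre over $e_1$ is the scheme $F=0$. This scheme is therefore reduced of pure
dimension $d$, and $A$ has distinct eigenvalues on a dense open subset. At its
smooth points $dF$ has rank $2n^2-d=M$.
\end{proof}

\subsection{An upper bound for the exponent}

The next example consists of two twisted shifts on a discrete torus. They fail
to commute at only one site, and a diagonal similarity makes that failure very
small.

\begin{example}\label{ex}
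Let $L\ge1$ and $\Omega=\{0,\dots,L-1\}^2$, with addition modulo $L$. Put
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
h(i,j)=\max\{0,L-1-i-j\}.
\]
On $\ell^2(\Omega)\otimes\mathbb C^2$, let $U$ move the fibre at $(i,j)$ to the
fibre at $(i+1,j)$, by the identity if $i<L-1$ and by $\sigma_1$ if $i=L-1$.
Let $V$ move it to the fibre at $(i,j+1)$, by the identity if $j<L-1$ and by
$\sigma_3$ if $j=L-1$. For $0<\rho<1$ let $H$ be multiplication by $\rho^h$,
and set
\[
A_\rho=\rho HUH^{-1},\qquad B_\rho=\rho HVH^{-1}.
\]
Then $A_\rho$ and $B_\rho$ are contractions and
$\|[A_\rho,B_\rho]\|=2\rho^{L+1}$. Moreover, for every $n\ge2L^2$ there is
$\gamma>0$ such that the $n\times n$ pair $(A_\rho\oplus1,B_\rho\oplus0)$ has
distance at least $\gamma\rho$ from $\mathcal T_n$ for all small $\rho$.
\end{example}

\begin{proof}
A step from $p$ to $q$ has weight $\rho^{1+h(q)-h(p)}$. This weight is $1$ if
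$h(p)>0$. It is at most $\rho$ if $h(p)=0$, with equality if also $h(q)=0$. So
both matrices are contractions. The commutator $[U,V]$ vanishes except on the
fibre at $(L-1,L-1)$, which it maps to the fibre at $(0,0)$ with norm $2$. This
gives the value of $\|[A_\rho,B_\rho]\|$.

We claim that there is no sequence $\rho\to0$ with unit vectors $\psi$ and
scalars $\lambda,\mu$ such that
\begin{equation}
\|(A_\rho-\lambda)\psi\|+\|(B_\rho-\mu)\psi\|=o(\rho).\tag{2.1}\label{approx}
\end{equation}
Suppose there is one. Then
\begin{align}
\psi(i,j)&=\lambda\psi(i+1,j)+o(\rho)=\mu\psi(i,j+1)+o(\rho)
&&\text{if }h(i,j)>0,\tag{2.2}\label{pit}\\
\lambda\psi(i+1,j)&=O(\rho),\qquad\mu\psi(i,j+1)=O(\rho)
&&\text{if }h(i,j)=0.\tag{2.3}\label{flat}
\end{align}
Assume that $|\lambda|\ge|\mu|$ and $|\lambda|/\rho\to\infty$ along a
subsequence. Since $h(L-1,j)=0$, (\ref{flat}) gives $\psi(0,j)\to0$ for all
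$j$. If $\psi(i,j)\to0$ for all $j$, then (\ref{pit}) and (\ref{flat}) give
$\psi(i+1,j)\to0$ for all $j$. Hence $\psi\to0$, which is absurd. The case
$|\mu|\ge|\lambda|$ is symmetric. So we may assume that
$\lambda/\rho\to\lambda'$, $\mu/\rho\to\mu'$ and $\psi\to\varphi$, where
$\varphi$ is a unit vector.

By (\ref{pit}), $\varphi$ vanishes where $h>0$. Put $x=\varphi(L-1,L-1)$.
Dividing (\ref{approx}) by $\rho$ and using the steps inside $\{h=0\}$ that do
not wrap around, we get
\[
\varphi(i,j)=(\lambda')^{L-1-i}(\mu')^{L-1-j}x\qquad\text{if }h(i,j)=0.
\]
The two steps out of $(L-1,L-1)$ also stay inside $\{h=0\}$. They give
$\sigma_1x=(\lambda')^Lx$ and $\sigma_3x=(\mu')^Lx$. Thus $x=0$ and
$\varphi=0$. This contradiction proves the claim.

Now suppose that $(A',B')\in\mathcal T_n$ has distance $o(\rho)$ from
$(A_\rho\oplus1,B_\rho\oplus0)$ along a sequence $\rho\to0$. The eigenvalues of
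$A_\rho$ have modulus $\rho$ and the dimension is fixed, so the resolvent of
$A_\rho\oplus1$ stays bounded on the circle $|\zeta|=1/2$. Hence the Riesz
projection of $A'$ for the disc $|\zeta|<1/2$ is within $o(\rho)$ of the
projection $P$ onto the first summand. After a similarity of the form
$1+o(\rho)$ we may assume that it equals $P$. Then $P$ is a polynomial in $A'$.
In a complete flag invariant under $A'$ and $B'$, take the first subspace on
which $P$ is nonzero. Its image under $P$ is a line invariant under $PA'P$ and
$PB'P$. A unit vector in this line satisfies (\ref{approx}), contrary to the
claim.
\end{proof}

\section{Basic Properties of Puiseux Series}

Our estimates will be proved over a valued field. We gather the standard
material here, and refer to \cite{BCR} for real closed fields.

For a field $k$ of characteristic zero, let
$k\langle\!\langle t\rangle\!\rangle=\bigcup_{m\ge1}k((t^{1/m}))$ be the field
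of Puiseux series, with the absolute value $|f|=2^{-\operatorname{ord}f}$. It
satisfies $|f+g|\le\max\{|f|,|g|\}$, and every nonzero element of $k$ has
absolute value $1$. Each subfield $k((t^{1/m}))$ is complete. If $k$ is
algebraically closed, so is $k\langle\!\langle t\rangle\!\rangle$. If $k$ is
real closed, so is $k\langle\!\langle t\rangle\!\rangle$. In that case a series
is positive when its leading coefficient is, and $0\le f\le g$ implies
$|f|\le|g|$.

In this section and the next, $K=k\langle\!\langle t\rangle\!\rangle$ with
$k\supseteq\mathbb C$ algebraically closed. For a vector, a matrix or a pair of
matrices over $K$, $|\cdot|$ denotes the largest absolute value of an entry.
This norm is submultiplicative, and every eigenvalue $\lambda$ of a matrix $A$
satisfies $|\lambda|\le|A|$.

\begin{lemma}\label{hb}
A linear functional on a subspace $T\subseteq K^m$ extends to $K^m$ with the
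same norm.
\end{lemma}

\begin{proof}
Write a basis of $T$ as the columns of a matrix, and choose a maximal square
submatrix whose determinant has the largest absolute value. Change the basis so
that this submatrix becomes the identity. By Cramer's rule all entries now have
absolute value at most $1$. The chosen coordinates then define a contractive
projection onto $T$, and we compose the functional with it.
\end{proof}

The next lemma is Hensel's lemma for quadratic maps.

\begin{lemma}\label{newton}
Let $z'\in X(K)$ and let $S\subseteq\mathcal M_n(K)^2$ be a subspace. Suppose
that $dF_{z'}:S\to K^M$ has an inverse of norm at most $\Gamma$.
\begin{enumerate}
\item If $y\in K^M$ and $|y|<\Gamma^{-2}$, there is $u\in S$ with
$|u|\le\Gamma|y|$ and $F(z'+u)=y$.
\item If $u\in S$ is nonzero and $F(z'+u)=0$, then $|u|\ge\Gamma^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the inverse. We have $F(z'+u)=dF_{z'}(u)+F(u)$ and
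$|F(u)-F(u')|\le\max\{|u|,|u'|\}\,|u-u'|$. All the data are defined over one of
the complete fields $k((t^{1/m}))$. Over that field, $u\mapsto R(y-F(u))$ maps
the ball of radius $\Gamma|y|$ in $S$ to itself, with Lipschitz constant at most
$\Gamma^2|y|<1$. Its fixed point proves (1). In (2) we have $u=-RF(u)$, so
$|u|\le\Gamma|u|^2$.
\end{proof}

\begin{lemma}\label{bezout}
(B\'ezout) Consider $M$ polynomial equations of degree two in $M$ unknowns over
an algebraically closed field. If their quadratic parts have no common zero
other than $0$, then the system has exactly $2^M$ solutions, counted with
multiplicity. A solution at which the Jacobian is invertible has multiplicity
one.
\end{lemma}

\begin{lemma}\label{tarski}
(Tarski--Seidenberg, see \cite{BCR}) Let $R_1\subseteq R_2$ be real closed
fields. A first order statement about ordered fields, with parameters in $R_1$,
holds in $R_1$ if and only if it holds in $R_2$.
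\end{lemma}

\section{The Commutator Map at Generic Points}

All derivations of $K$ below are $\mathbb C$-linear, and they act on matrices
entry by entry. A derivation $\partial$ is called contractive if
$|\partial f|\le|f|$ for every $f\in K$.

\begin{definition}\label{generic}
Let $0<\rho\le1$. A point $z'\in X(K)$ with $|z'|\le1$ is \emph{$\rho$-generic}
if there are contractive derivations $\partial_1,\dots,\partial_d$ of $K$ such
that
\[
\Big|\sum_{i=1}^dc_i\,\partial_iz'\Big|\ge\rho\max_i|c_i|
\qquad\text{for all }c_1,\dots,c_d\in K.
\]
\end{definition}

We fix a $\rho$-generic point $z'=(A,B)$ for the whole section, and put
$T=\ker dF_{z'}$.

\begin{lemma}\label{tangent}
The matrix $A$ has distinct eigenvalues and $\dim T=d$. There is a $K$-linear
map $u\mapsto D_u$ from $T$ to the derivations of $K$ such that $D_uz'=u$ and
\begin{equation}
|D_uf|\le\rho^{-1}|u|\,|f|\qquad\text{for all }f\in K.\tag{4.1}\label{cauchy}
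\end{equation}
\end{lemma}

\begin{proof}
The vectors $\partial_iz'$ are linearly independent. So the field generated by
the entries of $z'$ has transcendence degree at least $d$ over $\mathbb C$, and
$z'$ lies in no variety of dimension less than $d$ defined over $\mathbb C$. The
first assertion now follows from Lemma \ref{geometry}. Differentiating
$F(z')=0$ gives $\partial_iz'\in T$, so these vectors form a basis of $T$. For
$u=\sum c_i\partial_iz'$ put $D_u=\sum c_i\partial_i$.
\end{proof}

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A$, and let
$P_1,\dots,P_n$ be the corresponding spectral idempotents. Choose eigenvectors
$g_i$ with $|g_i|=1$ and with one entry equal to $1$. Let $g$ be the matrix with
columns $g_i$. Its entries are algebraic over the field generated by the entries
of $A$. Write $[A,B]=e_1j$ and put
\[
\Lambda=g^{-1}Ag,\qquad B_0=g^{-1}Bg,\qquad a=g^{-1}e_1,\qquad b=jg.
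\]
Then $[\Lambda,B_0]=ab$. The diagonal entries of this equation say that
\begin{equation}
a_ib_i=0\qquad(1\le i\le n).\tag{4.2}\label{ab}
\end{equation}
Let $I=\{i:a_i\ne0\}$, and let $\mathfrak n$ be the space of matrices supported
on the positions $(i,l)$ with $i\in I$ and $l\notin I$. It is stable under
multiplication by diagonal matrices, and $\mathfrak n^2=0$. For $i\ne l$ we have
$(B_0)_{il}=a_ib_l/(\lambda_i-\lambda_l)$. Hence
\begin{equation}
B_0\in\operatorname{diag}(\mu_1,\dots,\mu_n)+\mathfrak n\tag{4.3}\label{shape}
\end{equation}
for some $\mu_i\in K$. The $\mu_i$ are the eigenvalues of $B$, so
$|\lambda_i|\le1$ and $|\mu_i|\le1$.

Consider the symplectic forms
\[
\omega((\alpha,\beta),(\alpha',\beta'))=\tr(\alpha\beta'-\beta\alpha'),\qquad
\omega_0((x,y),(x',y'))=\sum_i(x_iy_i'-y_ix_i')
\]
on $\mathcal M_n(K)^2$ and $K^{2n}$. For a matrix $Y$ and a pair
$z=(Z_1,Z_2)$, write $[Y,z]=([Y,Z_1],[Y,Z_2])$. A direct computation gives
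\begin{equation}
\omega([Y,z],w)=\tr(Y\,dc_z(w)),\qquad dc_z([Y,z])=[Y,c(z)].
\tag{4.4}\label{moment}
\end{equation}
Define a linear map $E:T\to K^{2n}$ by
$E(u)=((D_u\lambda_i)_i,(D_u\mu_i)_i)$. By (\ref{cauchy}),
$|E(u)|\le\rho^{-1}|u|$.

\begin{lemma}\label{symp}
For all $u,u'\in T$ we have $\omega(u,u')=\omega_0(E(u),E(u'))$.
\end{lemma}

\begin{proof}
Put $D=D_u$, $D'=D_{u'}$, $Y=g^{-1}Dg$, $Y'=g^{-1}D'g$ and $z_0=(\Lambda,B_0)$.
Then $g^{-1}ug=Dz_0+[Y,z_0]$, and similarly for $u'$. The form $\omega$ is
invariant under conjugation, so (\ref{moment}) yields
\[
\omega(u,u')=\omega(Dz_0,D'z_0)+\tr(YD'(ab))-\tr(Y'D(ab))+\tr(Y[Y',ab]).
\]
Since $\Lambda$ is diagonal, the first term is $\omega_0(E(u),E(u'))$. From
$a=g^{-1}e_1$ we get $Da=-Ya$ and $D'a=-Y'a$. Therefore
\begin{align*}
\tr(YD'(ab))&=-bYY'a-(D'b)(Da),\\
\tr(Y'D(ab))&=-bY'Ya-(Db)(D'a),\\
\tr(Y[Y',ab])&=bYY'a-bY'Ya.
\end{align*}
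The last three terms thus contribute $(Db)(D'a)-(D'b)(Da)$. By (\ref{ab}), for
each $i$ one of $a_i,b_i$ is the zero element of $K$, and so are its
derivatives. Hence the contribution is zero.
\end{proof}

The preceding lemma allows us to turn the upper bound for $E$ into a lower
bound. This is the main step.

\begin{lemma}\label{dual}
For every $y\in K^{2n}$ there is $u\in T$ with $E(u)=y$ and
$|u|\le\rho^{-1}|y|$.
\end{lemma}

\begin{proof}
Let $O=\{[Y,z']:Ye_1=0\}$. By the first identity in (\ref{moment}), $T$ is the
$\omega$-orthogonal complement of $O$. Hence $O$ is the $\omega$-orthogonal
complement of $T$, and $\dim O=n^2-n$. Lemma \ref{symp} gives
$\ker E\subseteq O$. On the other hand, $\dim\ker E\ge d-2n=n^2-n$. So
$\ker E=O$ and $E$ is surjective.

The functional $u'\mapsto\omega_0(y,E(u'))$ on $T$ has norm at most
$\rho^{-1}|y|$. Extend it by Lemma \ref{hb}. The matrix of $\omega$ in the
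standard basis is a signed permutation matrix, so the extension is
$\omega(u,\cdot)$ for some $u$ with $|u|\le\rho^{-1}|y|$. The functional
vanishes on $O$, hence $u\in T$. Now Lemma \ref{symp} gives
$\omega_0(E(u)-y,E(u'))=0$ for all $u'\in T$. As $E$ is surjective, $E(u)=y$.
\end{proof}

From now on put $\kappa=\rho^{-4s-2}$.

\begin{lemma}\label{condition}
We have $|\lambda_i-\lambda_l|\ge\rho^2$ for $i\ne l$, and $|g^{-1}|\le\kappa$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{dual} to the standard basis of $K^{2n}$, and use
(\ref{cauchy}) and the chain rule. For every complex polynomial $Q$ in $2n$
variables and every first order partial derivative $Q'$ of $Q$, we obtain
\begin{equation}
|Q'(\lambda,\mu)|\le\rho^{-2}|Q(\lambda,\mu)|.\tag{4.5}\label{bern}
\end{equation}
Taking for $Q$ the difference of two variables proves the first assertion.
Iterating (\ref{bern}) also shows that $Q(\lambda,\mu)\ne0$ whenever $Q\ne0$.

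Choose distinct monomials $m_1,\dots,m_n$ of degree at most $s$ in two
variables, and let
\[
Q(x,y)=\det\big(m_r(x_l,y_l)\big)_{r,l}.
\]
This is a nonzero polynomial, of degree at most $s$ in each pair $(x_l,y_l)$.
Let $q_i(\xi,\eta)$ be obtained from $Q(\lambda,\mu)$ by replacing
$(\lambda_i,\mu_i)$ with $(\xi,\eta)$ and dividing by $Q(\lambda,\mu)$. Then
$q_i(\lambda_l,\mu_l)=\delta_{il}$. By Taylor's formula and (\ref{bern}),
\[
q_i(\xi,\eta)=\sum_{p+r\le s}c^{\,i}_{pr}(\xi-\lambda_i)^p(\eta-\mu_i)^r,
\qquad|c^{\,i}_{pr}|\le\rho^{-2s}.
\]
Put $R_i=\sum c^{\,i}_{pr}(A-\lambda_i)^p(B-\mu_i)^r$. Then
$|R_i|\le\rho^{-2s}$. By (\ref{shape}), $R_i=P_i+N_i$ with
$N_i\in g\mathfrak ng^{-1}$. Since $\mathfrak n^2=0$ and
$P_i(A-\lambda_i)=0$, for $l\ne i$ we get
\[
R_i(A-\lambda_i)R_l=(\lambda_l-\lambda_i)N_iP_l,\qquad
R_l(A-\lambda_i)R_i=(\lambda_l-\lambda_i)P_lN_i.
\]
So $|N_iP_l|\le\kappa$ and $|P_lN_i|\le\kappa$ for $l\ne i$. If $i\in I$, then
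$N_i=\sum_{l\ne i}N_iP_l$. If $i\notin I$, then $N_i=\sum_{l\ne i}P_lN_i$. In
both cases $|N_i|\le\kappa$, and hence $|P_i|\le\kappa$. Finally, $P_i$ is the
product of the unit vector $g_i$ and the $i$-th row of $g^{-1}$. Thus
$|g^{-1}|\le\kappa$.
\end{proof}

We now know that $|a|\le\kappa$ and $|b|\le1$. Moreover, every matrix $Z$ with
zero diagonal can be written as
\begin{equation}
Z=[\Lambda,\beta]\qquad\text{with}\qquad|g\beta g^{-1}|\le\kappa\rho^{-2}|Z|.
\tag{4.6}\label{offdiag}
\end{equation}
To treat the diagonal entries we need a last estimate.

\begin{lemma}\label{lower}
For every $i$ we have $\max\{|a_i|,|b_i|\}\ge\rho^3\kappa^{-2}$.
\end{lemma}

\begin{proof}
First suppose that $a_i=0$. By (\ref{offdiag}) there is $\beta$ with
$[\Lambda,\beta]=ae_i^{T}$ such that $u=(0,g\beta g^{-1})$ has norm at most
$\kappa^2\rho^{-2}$. We have $dc_{z'}(u)=e_1e_i^Tg^{-1}$. Hence $u\in T$ and
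$D_uj=e_i^Tg^{-1}$. Since $D_uA=0$, also $D_ug=0$. It follows that $D_ub_i=1$,
and (\ref{cauchy}) gives $1\le\kappa^2\rho^{-3}|b_i|$.

Next suppose that $a_i\ne0$, so that $b_i=0$. Put $Y=g_ie_1^T$, choose $\beta$
as in (\ref{offdiag}) with $[\Lambda,\beta]=-e_ib$, and let
$u=[Y,z']+(0,g\beta g^{-1})$. Then $|u|\le\kappa\rho^{-2}$, and
\[
dc_{z'}(u)=[Y,e_1j]-g_ij=-e_1jY.
\]
So $u\in T$ and $D_uA=[Y,A]$. In particular $D_u$ annihilates the traces of the
powers of $A$, and hence the eigenvalues of $A$. The idempotent $P_i$ is a
polynomial in $A$ whose coefficients are rational functions of these
eigenvalues. Therefore $D_uP_i=[Y,P_i]$, and
\[
D_u(P_ie_1)=YP_ie_1-g_i.
\]
Here $P_ie_1=a_ig_i$ and $|Y|=|g_i|=1$. By (\ref{cauchy}) we conclude that
$1\le\kappa\rho^{-3}|a_i|$.
\end{proof}

Lemmas \ref{condition} and \ref{lower} combine to give the result of this
section.

\begin{proposition}\label{inverse}
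Let $z'$ be $\rho$-generic. For every $y\in K^M$ there is
$w\in\mathcal M_n(K)^2$ with $dF_{z'}(w)=y$ and $|w|\le\rho^{-N}|y|$.
\end{proposition}

\begin{proof}
Let $Z$ be the matrix whose first row is zero and whose other rows form $y$.
Put $Z_0=g^{-1}Zg$, so that $|Z_0|\le\kappa|y|$. By Lemma \ref{lower} there are
a column $a'$ and a row $b'$, both of norm at most $\kappa^3\rho^{-3}|y|$, such
that
\[
(Z_0)_{ii}=a_i'b_i+a_ib_i'\qquad(1\le i\le n).
\]
The matrix $Z_0-a'b-ab'$ has zero diagonal and norm at most
$\kappa^4\rho^{-3}|y|$. Write it as $[\Lambda,\beta]$ according to
(\ref{offdiag}). Let $Y=ga'e_1^T$ and $w=[Y,z']+(0,g\beta g^{-1})$. Then
\[
|w|\le\kappa^5\rho^{-5}|y|=\rho^{-N}|y|,
\]
and by (\ref{moment}),
\[
dc_{z'}(w)=ga'j-e_1jY+g(Z_0-a'b-ab')g^{-1}=Z-e_1(jY+b'g^{-1}).
\]
The last $n-1$ rows of this matrix form $y$.
\end{proof}

\section{H\"older Estimates}

\subsection{Matrices over Puiseux series}

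In this subsection we choose the field so that generic points are available.
Let $\gamma_{ip}$, for $1\le i\le d$ and $1\le p\le2n^2$, be independent
indeterminates. Fix an ordering of $\mathbb R(\gamma_{ip})$, let $k_0$ be its
real closure, and put
\[
k=k_0(\sqrt{-1}),\qquad K=k\langle\!\langle t\rangle\!\rangle.
\]
Then $k$ is an algebraic closure of $\mathbb C(\gamma_{ip})$. Each derivation
$\partial/\partial\gamma_{ip}$ extends uniquely to $k$. We extend it to $K$ by
differentiating the coefficients of a series. The resulting derivation is
contractive and vanishes on $\mathbb C\langle\!\langle t\rangle\!\rangle$.

Number the entries of a pair $w$ as $w_1,\dots,w_{2n^2}$, and put
\[
\ell_i(w)=\sum_p\gamma_{ip}w_p,\qquad
S=\{w\in\mathcal M_n(K)^2:\ell_1(w)=\dots=\ell_d(w)=0\}.
\]
Then $|\ell_i(w)|\le|w|$ and $\dim S=M$. Since $X$ is a cone of dimension $d$
defined over $\mathbb C$, the $d$ generic linear forms $\ell_i$ have no common
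nonzero root on it. That is,
\begin{equation}
S\cap X(K)=\{0\}.\tag{5.1}\label{transverse}
\end{equation}

\begin{lemma}\label{slice}
Let $z$ be a pair over $\mathbb C\langle\!\langle t\rangle\!\rangle$ with
$|z|\le1$ and $F(z)\ne0$. Let $z'\in X(K)\cap(z+S)$ and $\rho=|z'-z|$. Then
$0<\rho\le1$, and $dF_{z'}:S\to K^M$ has an inverse of norm at most
$\rho^{-N}$.
\end{lemma}

\begin{proof}
Put $w=z'-z$, and choose $p$ with $|w_p|=\rho$. Clearly $\rho>0$. Suppose that
$\rho>1$, and let $\bar w$ be the constant term of $w/w_p$. It is a nonzero
element of $S$. It is also the constant term of $z'/w_p$, so $F(\bar w)=0$.
This contradicts (\ref{transverse}). Hence $\rho\le1$ and $|z'|\le1$.

Let $\partial_i=\partial/\partial\gamma_{ip}$. As $\partial_iz=0$, we have
$\partial_iz'=\partial_iw$ and $|\partial_iz'|\le\rho$. Differentiating
$\ell_l(w)=0$ gives $\ell_l(\partial_iz')=-\delta_{il}w_p$. So the vectors
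$u_i=-\partial_iz'/w_p$ satisfy
\begin{equation}
dF_{z'}(u_i)=0,\qquad|u_i|\le1,\qquad\ell_l(u_i)=\delta_{il}.
\tag{5.2}\label{frame}
\end{equation}
Applying the forms $\ell_l$ shows that $|\sum c_iu_i|\ge\max|c_i|$. Thus $z'$
is $\rho$-generic.

Given $y\in K^M$, Proposition \ref{inverse} provides $v$ with $dF_{z'}(v)=y$
and $|v|\le\rho^{-N}|y|$. By (\ref{frame}), the vector $v-\sum_i\ell_i(v)u_i$
has the same two properties and lies in $S$. Since $\dim S=M$, the lemma
follows.
\end{proof}

We can now prove the non-archimedean form of our estimate.

\begin{theorem}\label{puiseux}
For every pair $z$ over $\mathbb C\langle\!\langle t\rangle\!\rangle$ with
$|z|\le1$, there is $z'\in X(K)$ such that $|z-z'|^{2N}\le|F(z)|$.
\end{theorem}

\begin{proof}
We may assume that $F(z)\ne0$. By (\ref{transverse}) and Lemma \ref{bezout},
for each $y\in K^M$ the equation $F=y$ has exactly $2^M$ solutions in $z+S$,
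counted with multiplicity. By Lemma \ref{slice}, all solutions of $F=0$ are
simple. Denote them by $z_1,\dots,z_{2^M}$, and put
\[
r=\min_\nu|z-z_\nu|\in(0,1],\qquad\Gamma=r^{-N}.
\]
At every $z_\nu$, the restriction of $dF$ to $S$ has an inverse of norm at most
$\Gamma$.

Suppose, for a contradiction, that $|F(z)|<r^{2N}=\Gamma^{-2}$. By Lemma
\ref{newton}(1) there are points $\widetilde z_\nu\in z+S$ with
\[
F(\widetilde z_\nu)=F(z),\qquad
|\widetilde z_\nu-z_\nu|\le\Gamma|F(z)|<\Gamma^{-1}.
\]
By Lemma \ref{newton}(2) the points $z_\nu$ have mutual distances at least
$\Gamma^{-1}$. The ultrametric inequality shows that the $2^M$ points
$\widetilde z_\nu$ are distinct. They are therefore all the solutions of
$F=F(z)$ in $z+S$. But $z$ is such a solution, so $z=\widetilde z_\nu$ for some
$\nu$. This gives
\[
r\le|z-z_\nu|<\Gamma^{-1}=r^N\le r,
\]
which is impossible.
\end{proof}

\subsection{Complex matrices}

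It remains to transfer Theorem \ref{puiseux} to $\mathbb C$. We write
$\|\cdot\|_2$ for the Euclidean norm of the list of entries.

\begin{proposition}\label{transfer}
There is a constant $C$, depending only on $n$, such that for every
$z\in\mathcal M_n(\mathbb C)^2$ with $\|z\|_2\le1$ there is $z'\in X$ with
\[
\|z-z'\|_2^{4N}\le C\,\|F(z)\|_2^2.
\]
\end{proposition}

\begin{proof}
Consider the real closed fields
\[
\mathbb R\subseteq R_1=\mathbb R\langle\!\langle t\rangle\!\rangle
\subseteq R_2=k_0\langle\!\langle t\rangle\!\rangle.
\]
We have $R_1(\sqrt{-1})=\mathbb C\langle\!\langle t\rangle\!\rangle$ and
$R_2(\sqrt{-1})=K$. In terms of real and imaginary parts, the proposition is a
first order statement. Suppose it is false. By Lemma \ref{tarski} it is false
over $R_1$, and in particular the choice $C=t^{-1}$ fails there. So there is a
pair $z$ over $\mathbb C\langle\!\langle t\rangle\!\rangle$ with
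$\|z\|_2^2\le1$ such that
\begin{equation}
\|z-z'\|_2^{4N}>t^{-1}\|F(z)\|_2^2\tag{5.3}\label{fail}
\end{equation}
for all $z'\in X(\mathbb C\langle\!\langle t\rangle\!\rangle)$. This forces
$F(z)\ne0$. By Lemma \ref{tarski} again, (\ref{fail}) holds in $R_2$ for all
$z'\in X(K)$.

Leading terms do not cancel in a sum of squares in $R_2$. Hence, for a vector
$w$ over $K$, the element $\|w\|_2^2$ has absolute value $|w|^2$. Therefore
$|z|\le1$, and
\[
|z-z'|^{4N}\ge2|F(z)|^2>|F(z)|^2\qquad\text{for all }z'\in X(K).
\]
This contradicts Theorem \ref{puiseux}.
\end{proof}

\begin{theorem}\label{rankone}
For every $n\ge2$ there is a constant $C_n$ with the following property. For
all contractions $A,B\in\mathcal M_n(\mathbb C)$ there are
$A',B'\in\mathcal M_n(\mathbb C)$ such that $\rank[A',B']\le1$ and
\[
\max\{\|A-A'\|,\|B-B'\|\}\le C_n\,s_2([A,B])^{1/(80\sqrt n)}.
\]
\end{theorem}

\begin{proof}
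After a unitary conjugation, $e_1$ is a left singular vector of $[A,B]$ for its
largest singular value. Then $\|F(A,B)\|_2\le\sqrt n\,s_2([A,B])$. Apply
Proposition \ref{transfer} to $(2n)^{-1/2}(A,B)$ and rescale. Since $X$ is a
cone, we obtain $(A',B')\in X$ whose distance from $(A,B)$ is at most a
constant, depending only on $n$, times $s_2([A,B])^{1/(2N)}$. The commutator of
a pair in $X$ has rank at most one. Finally, $2N\le80\sqrt n$ and
$s_2([A,B])\le2$, so the stated bound holds after enlarging the constant.
\end{proof}

\begin{theorem}\label{main}
For every $n\ge2$,
\[
\frac1{80\sqrt n}\le\theta_n<\sqrt{\frac2n}.
\]
\end{theorem}

\begin{proof}
The lower bound follows from Theorems \ref{rankone} and \ref{laffey}. For the
upper bound, take $L=\lfloor\sqrt{n/2}\rfloor$ in Example \ref{ex} and let
$\rho\to0$. This gives $\theta_n\le1/(L+1)<\sqrt{2/n}$.
\end{proof}

The same example shows that the order of the exponent is also optimal in
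Theorem \ref{rankone} and in the following joint Schur form.

\begin{corollary}\label{schur}
For every $n\ge2$ there is a constant $C_n'$ such that, for all contractions
$A,B\in\mathcal M_n(\mathbb C)$, there is a unitary $W$ for which the strictly
lower triangular parts of $W^*AW$ and $W^*BW$ have norm at most
$C_n'\|[A,B]\|^{1/(80\sqrt n)}$.
\end{corollary}

\begin{proof}
Take $A',B'$ from Theorem \ref{rankone}. By Theorem \ref{laffey} and the
Gram--Schmidt process, there is a unitary $W$ such that $W^*A'W$ and $W^*B'W$
are upper triangular. The strictly lower triangular part of $W^*AW$ is then that
of $W^*(A-A')W$. Its norm is at most $\|A-A'\|_2\le\sqrt n\,\|A-A'\|$. The same
applies to $B$.
\end{proof}

\begin{remark}
We have not estimated the constants $C_n$. Nor have we determined the optimal
exponent for the distance to the exactly commuting pairs, since the pair given
by Theorem \ref{rankone} may have a nonzero commutator. Example \ref{ex} shows
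that this exponent is less than $\sqrt{2/n}$ as well. We do not know whether it
has order $n^{-1/2}$.
\end{remark}

\end{document}
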